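\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{enumerate}

\def\AA{\mathbb{A}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\GG{\mathbb{G}}
\def\Aut{\mathrm{Aut}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\PSL{\mathrm{PSL}}
\def\Gal{\mathrm{Gal}}
\def\Hom{\mathrm{Hom}}
\def\Pic{\mathrm{Pic}}
\def\Spec{\mathrm{Spec}}
\def\ed{\mathrm{ed}}
\def\ol{\overline}
\def\wh{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Groups of essential dimension two]{Finite groups of essential dimension two over fields of characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

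\begin{abstract}
Let $k$ be a field of characteristic $0$. We determine the finite groups of essential dimension at most $2$ over $k$, and we show that they are exactly the groups having a generic polynomial over $k$ with at most two parameters. The answer was previously known for algebraically closed $k$. Over $\QQ$, these groups are the subgroups of $S_5$, of $S_3 \wr S_2$ and of the Frobenius group of order $42$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $k$ be a field. The \emph{essential dimension} $\ed_k(G)$ is the least dimension of a faithful $G$-variety $X$ over $k$ that receives a dominant $G$-equivariant rational map from a linear representation of $G$. It was defined by J. Buhler and Z. Reichstein in \cite{BR97}, and it counts the independent parameters needed to write down a general Galois extension with group $G$ of a field containing $k$.

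A closely related notion comes from inverse Galois theory. A monic polynomial over $k(t_1,\ldots,t_r)$ with Galois group $G$ is \emph{generic} if every Galois extension with group $G$ of a field containing $k$ is the splitting field of one of its specializations. The number $r$ of parameters is then at least $\ed_k(G)$, and C. Jensen, A. Ledet and N. Yui raised the question of whether this bound is attained whenever a generic polynomial exists (see \cite[Ch. 8]{JLY02}). In these problems the base field of greatest interest is $\QQ$.

The groups of essential dimension $1$ are known over every field, by work of A. Ledet \cite{Led07} and of H. Chu, S.-J. Hu, M. Kang and J. Zhang \cite{CHKZ08}. The groups of essential dimension $2$ over an algebraically closed field of characteristic $0$ were classified by A. Duncan \cite{Dun13}. This followed the treatment of groups with nontrivial center by H. Kraft, R. L\"otscher and G. Schwarz \cite{KLS09}, and the proof by J.-P. Serre that $A_6$ has essential dimension $3$ \cite{Ser10}, which brought minimal rational surfaces into the subject. Duncan leaves open the case of a field that is not algebraically closed, and points out the difficulty in \cite[\S 1]{Dun13}: a $G$-surface that works over the algebraic closure may fail to descend to $k$, while a different one descends. Partial results over such fields include upper bounds for some metacyclic groups \cite{Led02}, and restrictions on the orders of finite subgroups of the plane Cremona group \cite{DI09b, Ser09}. As far as we know, the classification has remained open even over $\QQ$ and $\RR$.

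We solve the problem over every field $k$ of characteristic $0$. (In positive characteristic a unirational surface need not be rational, and our argument does not apply.) The answer involves the following class of groups. Write $\Gamma = \Gal(\ol{k}/k)$. For a finite abelian group $A$, put $\wh{A} = \Hom(A,\ol{k}^\times)$. The group $\Gamma$ acts on $\wh{A}$ by scalars, through the cyclotomic character. We say that a prime $p$ is \emph{good} for a finite subgroup $H \subset \GL_2(\ZZ)$ if a Sylow $p$-subgroup of $H$ permutes a basis of $\ZZ^2$. Thus an odd prime is good if and only if it does not divide $|H|$.

\begin{defin} \label{Def_Toric}
A finite group is \emph{toric over $k$} if it is a semidirect product $A \rtimes W$, with $A$ abelian, for which there exists a continuous action of $W \times \Gamma$ on a lattice $M \cong \ZZ^2$ with the following properties.
\begin{enumerate}[\upshape(i)]
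\item The group $W$ acts faithfully on $M$.
\item The $(W \times \Gamma)$-module $\wh{A}$ is a quotient of $M$.
\item Every prime dividing $|A|$ is good for the image of $W \times \Gamma$ in $\GL(M)$.
\end{enumerate}
\end{defin}

\begin{theorem}[see \S\ref{Sect_Proof}] \label{Thm_Main}
Let $k$ be a field of characteristic $0$ and let $G$ be a finite group. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\ed_k(G) \leq 2$.
\item $G$ has a generic polynomial over $k$ with at most two parameters.
\item At least one of the following holds.
\begin{enumerate}[\upshape(a)]
\item $G$ embeds into $\GL_2(k)$.
\item $G$ is toric over $k$.
\item $G$ embeds into $S_5$.
\item $G \cong \PSL_2(\FF_7)$ and $-7$ is a square in $k$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For algebraically closed $k$ this is a reformulation of Duncan's theorem. We follow his division into conic bundles and del Pezzo surfaces, but we do not use his result, and we do not need to decide which individual surfaces are dominated by a representation. In Section \ref{Sect_Central} we show that a central element of prime order fixes an invariant rational curve on some blowup of the surface, provided that $k$ contains the relevant roots of unity. Applied to subgroups of $G$ over finite extensions of $k$, this controls the action of $\Gamma$. In Section \ref{Sect_Toric} we use it to treat actions on tori, and in Sections \ref{Sect_Conic} and \ref{Sect_DelPezzo} we go through the minimal surfaces.

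The criterion is easy to evaluate for a given field. Let $D_{2n}$ denote the dihedral group of order $2n$, and let $F_{20}$, $F_{21}$, $F_{42}$ denote the Frobenius groups $\ZZ/5\ZZ \rtimes \ZZ/4\ZZ$, $\ZZ/7\ZZ \rtimes \ZZ/3\ZZ$, $\ZZ/7\ZZ \rtimes \ZZ/6\ZZ$. We regard $D_8$ and $D_{12}$ as the symmetry groups of the square and hexagonal lattices, so that they act on $(\ZZ/n\ZZ)^2$.

\begin{theorem}[see \S\ref{Sect_QR}] \label{Thm_QR}
Let $G$ be a finite group.
\begin{enumerate}[\upshape(a)]
\item $\ed_\QQ(G) \leq 2$ if and only if $G$ embeds into $S_5$, $F_{42}$, or $S_3 \wr S_2$.
\item $\ed_\RR(G) \leq 2$ if and only if $G$ embeds into a dihedral group, into $S_5$, into $(\ZZ/n\ZZ)^2 \rtimes D_8$ with $n$ odd, or into $(\ZZ/n\ZZ)^2 \rtimes D_{12}$ with $n$ prime to $6$.
\end{enumerate}
\end{theorem}

The groups with $\ed_\QQ(G) \leq 1$ are the subgroups of $S_3$ (see \cite{Led07}). Listing the remaining subgroups of the three groups in part (a), we obtain the following.

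\begin{cor}
Exactly $22$ finite groups have essential dimension $2$ over $\QQ$:
\begin{gather*}
\ZZ/4\ZZ,\ (\ZZ/2\ZZ)^2,\ \ZZ/5\ZZ,\ \ZZ/6\ZZ,\ D_8,\ D_{10},\ D_{12},\ A_4,\ F_{20},\ S_4,\ A_5,\ S_5,\\
\ZZ/7\ZZ,\ D_{14},\ F_{21},\ F_{42},\\
(\ZZ/3\ZZ)^2,\ \ZZ/3\ZZ \times S_3,\ (\ZZ/3\ZZ)^2 \rtimes \{\pm 1\},\ S_3 \times S_3,\ (\ZZ/3\ZZ)^2 \rtimes \ZZ/4\ZZ,\ S_3 \wr S_2,
\end{gather*}
where the actions in the semidirect products are faithful. Each of them has a generic polynomial over $\QQ$ with two parameters.
\end{cor}

Cyclic groups over an arbitrary field are worked out in Proposition \ref{Prop_Cyclic}.

\section{Notation and preliminaries}

From now on $k$ has characteristic $0$. We write $\omega_n$ for a primitive $n$-th root of unity in $\ol{k}$. Varieties are geometrically integral, and varieties, maps and actions are defined over $k$ unless we say otherwise. A \emph{surface} is smooth and projective. A \emph{Klein group} is a group isomorphic to $(\ZZ/2\ZZ)^2$.

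Following \cite{DR15}, a $G$-variety $X$, faithful or not, is called \emph{very versal} if there is a dominant $G$-equivariant rational map $V \dashrightarrow X$ from a linear representation $V$. This property passes to subgroups of $G$, to extensions of $k$, and to images under dominant equivariant rational maps. A very versal variety has a dense set of $k$-points, and a very versal smooth projective curve is isomorphic to $\PP^1$ by L\"uroth's theorem.

Suppose that $\ed_k(G) \leq 2$. After multiplying by a projective space with trivial action and taking a smooth projective equivariant model, we obtain a faithful very versal $G$-surface. It is geometrically rational by Castelnuovo's theorem. By the theorem of Manin and Iskovskikh \cite[Thm. 1]{Isk79}, it is $G$-equivariantly birational to a surface $X$ of one of the following two kinds.
\begin{itemize}
\item A \emph{conic bundle}: there is a $G$-equivariant morphism from $X$ onto a smooth projective curve whose generic fiber is a smooth conic.
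\item A \emph{del Pezzo surface} such that $\Pic(X)^G$ has rank $1$.
\end{itemize}

We will use the following standard facts without comment. A finite group that acts faithfully on a variety and fixes a smooth $k$-point acts faithfully on the tangent space at that point. A finite subgroup of $\PGL_2(\ol{k})$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$; if it contains no Klein group, it is cyclic or isomorphic to $D_{2n}$ with $n \geq 3$ odd. Every finite subgroup of $\GL_2(\ZZ)$ is conjugate to a subgroup of $D_8$ or $D_{12}$, and every finite $2$-subgroup is conjugate to a subgroup of $D_8$. A reflection in $\GL_2(\ZZ)$ permutes a basis if and only if it is nontrivial modulo $2$.

The next lemma is a well known obstruction to equivariant maps to projective spaces. See \cite{Led07} and \cite[\S 3]{Dun13}, and \cite[\S 4]{GA16} for its cohomological form.

\begin{lemma} \label{Lemma_Lift}
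Let $U$ be a $k$-vector space and suppose that $\PP(U)$ is a very versal $G$-variety.
\begin{enumerate}[\upshape(a)]
\item The action lifts to a homomorphism $\rho\colon G \to \GL(U)$.
\item If $\dim U = 2$, every abelian subgroup of $G$ has cyclic image in $\PGL(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Represent an equivariant map $V \dashrightarrow \PP(U)$ by a polynomial map $f\colon V \to U$ whose coordinates have no common factor. If $\tilde{g} \in \GL(U)$ lifts $g \in G$, then $f \circ g$ and $\tilde{g} \circ f$ are two such representatives of one rational map, so they differ by a factor in $k^\times$. Hence $g$ has a unique lift $\rho(g)$ satisfying $f \circ g = \rho(g) \circ f$. By uniqueness, $\rho$ is a homomorphism.

(b) The image of an abelian subgroup under $\rho$ is diagonalizable over $\ol{k}$, so its image in $\PGL(U)$ is a finite subgroup of $\ol{k}^\times$.
\end{proof}

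\begin{lemma} \label{Lemma_Conic}
Let $F$ be $k$ or $k(t)$, let $Q$ be a smooth conic over $F$, and let $g$ be an $F$-automorphism of $Q$ of order $n$.
\begin{enumerate}[\upshape(a)]
\item We have $\omega_n + \omega_n^{-1} \in k$, i.e., $\Gamma$ acts on the $n$-th roots of unity through $\{\pm 1\}$.
\item Let $h$ be an automorphism of $Q$ lying over a $k$-automorphism of $F$. If $hgh^{-1} = g^j$, then $j \equiv \pm 1 \pmod n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The trace of $g$ on the $3$-dimensional $F$-space of vector fields on $Q$ equals $1 + \omega + \omega^{-1}$ for some primitive $n$-th root of unity $\omega$. It lies in $F$ and is algebraic over $k$, which proves (a). Since $h$ acts semilinearly on this space and fixes $k$, the elements $g$ and $hgh^{-1}$ have the same trace. Thus $\omega^j = \omega^{\pm 1}$.
\end{proof}

\section{Groups with a central element} \label{Sect_Central}

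The following lemma is our main tool. The use of valuations to study central elements goes back to \cite[\S 5]{BR97}.

\begin{lemma} \label{Lemma_Curve}
Let $X$ be a faithful very versal $G$-surface, let $z \in G$ be a central element of prime order $p$, and suppose that $\omega_p \in k$. Then there exist a birational morphism of $G$-surfaces $X' \to X$ and a $G$-stable curve $E \subset X'$ such that $E \cong \PP^1$, the $G$-variety $E$ is very versal, and $z$ acts trivially on $E$.
\end{lemma}

\begin{proof}
Fix a $G$-equivariant inclusion $k(X) \subset k(V)$. For $0 \leq j < p$, let $V^*_j \subset V^*$ be the subspace on which $z$ acts by $\omega_p^j$. Since $z$ acts nontrivially, we may choose $\omega_p$ so that $V_1^* \neq 0$. Grade $k[V]$ by placing $V^*_j$ in degree $j$. The group $G$ preserves this grading, and $z$ acts in degree $d$ by $\omega_p^d$.

Let $v$ be the valuation of $k(V)$ that assigns to a polynomial the lowest degree occurring in it. It is $G$-invariant. Its residue field is $G$-equivariantly isomorphic to the subfield $k(V)_0 \subset k(V)$ of quotients of homogeneous polynomials of equal degree. This subfield has transcendence degree $\dim V - 1$, and $z$ acts trivially on it.

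Let $w$ be the restriction of $v$ to $k(X)$, with residue field $\kappa \subset k(V)_0$. The valuation $w$ is nontrivial, since $z$ acts trivially on $\kappa$ but not on $k(X)$. Moreover,
$$
\mathrm{trdeg}(k(V)_0/\kappa) \leq \mathrm{trdeg}(k(V)/k(X)) = \dim V - 2,
$$
so $\kappa$ has transcendence degree $1$ over $k$. Blow up the center of $w$ repeatedly, as long as it is a closed point. These blowups are $G$-equivariant, and by a lemma of Zariski the process stops (see \cite[Lemma 2.45]{KoM98}). We obtain a surface $X'$ on which the center of $w$ is a $G$-stable curve $E$ with function field $\kappa$. This curve is a component of the fixed locus of $z$, so it is smooth. The inclusion $\kappa \subset k(V)$ shows that $E$ is geometrically integral and very versal, whence $E \cong \PP^1$.
\end{proof}

Over the complex numbers, the next result is due to Kraft, L\"otscher and Schwarz \cite{KLS09}, who use multihomogeneous covariants. Their method is developed over other fields in \cite{Lo10}.

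\begin{prop} \label{Prop_Central}
Suppose that $\ed_k(G) \leq 2$ and that $G$ has a central element of prime order $p$, where $\omega_p \in k$. Then $G$ embeds into $\GL_2(k)$.
\end{prop}

\begin{proof}
Let $E \subset X'$ be as in Lemma \ref{Lemma_Curve}, and let $\mathcal{N}$ be its normal bundle. By Lemma \ref{Lemma_Lift}, the action on $E \cong \PP^1$ lifts to a representation $\rho\colon G \to \GL_2(k)$, which linearizes $\mathcal{O}(-1)$. Two linearizations of a line bundle on $\PP^1$ differ by a character. Therefore $\mathcal{N} \cong \mathcal{O}(-1)^{\otimes e} \otimes \chi$ for some $e \in \ZZ$ and some $\chi\colon G \to k^\times$.

Let $Z$ be the kernel of the action on $E$. The restriction of $\rho$ to $Z$ is scalar, given by a character $\lambda$, and $Z$ acts on $\mathcal{N}$ by $\lambda^e \chi$. This character of $Z$ is faithful, because $Z$ acts faithfully on the tangent space of $X'$ at a point of $E$. In particular, $Z$ is cyclic. For each prime $\ell$ dividing $|Z|$, pick $z_\ell \in Z$ of order $\ell$; then $\lambda(z_\ell)$ and $\chi(z_\ell)$ are not both equal to $1$. Choose an integer $j$ such that $j \equiv 0 \pmod \ell$ if $\lambda(z_\ell) \neq 1$, and $j \equiv 1 \pmod \ell$ otherwise. Then $\lambda \chi^j$ is faithful on $Z$. The kernel of $\rho \otimes \chi^j$ is contained in $Z$, so it is trivial.
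\end{proof}

\begin{cor} \label{Cor_Central}
Suppose that $\ed_k(G) \leq 2$.
\begin{enumerate}[\upshape(a)]
\item If $G$ has a central involution, then $G$ embeds into $\GL_2(k)$.
\item Every subgroup of $G$ with nontrivial center embeds into $\GL_2(\ol{k})$. In particular, abelian subgroups have rank at most $2$, and $p$-subgroups are abelian for odd $p$.
\item If a subgroup $G'$ has nontrivial center, then every Klein group in $G'$ contains a central involution of $G'$.
\item If $G$ has an element of order $p^a$, with $p$ an odd prime and $a \geq 1$, then $k(\omega_{p^a}) = k(\omega_p)$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (a) and (b) follow from Proposition \ref{Prop_Central}, applied over $k$ and over $\ol{k}$. Part (c) follows from (b), since every Klein group in $\GL_2(\ol{k})$ contains $-1$. For (d), the proposition embeds $\ZZ/p^a\ZZ$ into $\GL_2(k(\omega_p))$. Hence the degree $[k(\omega_{p^a}):k(\omega_p)]$ is at most $2$. It is also a power of $p$.
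\end{proof}

By part (a), we may restrict our attention to groups without central involutions. The following lemma will handle those that have a normal Klein group.

\begin{lemma} \label{Lemma_Klein}
Suppose that $\ed_k(G) \leq 2$ and that $G$ has no central involution. Let $N$ be a normal Klein group in $G$, with centralizer $C$.
\begin{enumerate}[\upshape(a)]
\item The group $C$ is abelian.
\item Let $\varphi\colon G \to \PGL_2(\ol{k})$ be a homomorphism such that $C \cap \ker \varphi = N$ and $\varphi(C)$ is cyclic. Then $G$ is isomorphic to $A_4$ or $S_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Corollary \ref{Cor_Central}(b), $C$ embeds into $\GL_2(\ol{k})$. There it centralizes a non-scalar involution, so it is abelian.

(b) The subgroup $G/C$ of $\Aut(N) = S_3$ fixes no involution of $N$. Hence some $g \in G$ permutes the three involutions cyclically. If $g$ commuted with an element $c \neq 1$ of $C$, then $c$ would be central in $\langle C, g \rangle$, contrary to Corollary \ref{Cor_Central}(c). It follows that $g^3 = 1$ and that the endomorphism $c \mapsto gcg^{-1}c^{-1}$ of $C$ is bijective.

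By Lemma \ref{Lemma_Conic}(b) over $\ol{k}$, the element $g$ acts on $C/N \cong \varphi(C)$ by $\pm 1$. Since $g$ has order $3$, it acts trivially. The above endomorphism therefore takes values in $N$, whence $C = N$. Now $N\langle g \rangle$ is normal in $G$, and by the Frattini argument the normalizer of $\langle g \rangle$ is a complement to $N$. Thus $G$ is $N \rtimes \ZZ/3\ZZ \cong A_4$ or $N \rtimes S_3 \cong S_4$.
\end{proof}

\section{Toric groups} \label{Sect_Toric}

\subsection{Construction of very versal actions}

Tori were used to bound essential dimension in \cite{Led02} and \cite{Dun13}. The passage from twisted forms to very versality in the next proof is taken from \cite{DR15}.

\begin{prop} \label{Prop_Toric_Sufficient}
If $G$ is toric over $k$, then there is a faithful very versal $G$-action on a del Pezzo surface of degree $6$ or $8$ over $k$.
\end{prop}

\begin{proof}
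Let $G = A \rtimes W$ and $M$ be as in Definition \ref{Def_Toric}, and let $H$ be the image of $W \times \Gamma$ in $\GL(M)$. Let $T$ be the $k$-torus with character lattice $M$. The group $W$ acts faithfully on $T$ by automorphisms, and the surjection $M \to \wh{A}$ gives a $W$-equivariant embedding $A \subset T(k)$. Letting $A$ act by translations, we obtain a faithful action of $G$ on the variety $T$. The group $H$ preserves the fan of $\PP^1 \times \PP^1$ or that of the del Pezzo surface of degree $6$, in a suitable basis. By Galois descent, $T$ is a $G$-stable open subset of a del Pezzo $G$-surface of degree $8$ or $6$ over $k$. It remains to show that $T$ is very versal.

Let $V$ be a faithful representation of $G$, and put $L = k(V)$ and $K = L^G$. Twisting $T$ and $A$ by the extension $L/K$, with $G$ acting through $W$, we obtain a $K$-torus $T'$ and a finite subgroup $A' \subset T'$. The $K$-variety $Y = (T \times \Spec\, L)/G$ is the $T'$-torsor induced by the $A'$-torsor $(A \times \Spec\, L)/G$. Its class $[Y] \in H^1(K,T')$ is therefore killed by $|A|$.

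Let $p$ be a prime dividing $|A|$. The absolute Galois group of $K$ acts on the character lattice $M$ of $T'$ through a subgroup of $H$. Over some extension $K'/K$ of degree prime to $p$, it acts through a $p$-subgroup of $H$, which permutes a basis because $p$ is good. Then $H^1(K',T') = 0$ by Shapiro's lemma and Hilbert's Theorem 90, so $[Y]$ is killed by $[K':K]$. As this holds for every such $p$, we conclude that $[Y] = 0$.

Thus $Y \cong T'$. Tori are unirational, so there is a dominant rational map $\AA^m_K \dashrightarrow Y$. Extending scalars to $L$ and projecting to $T$, we obtain a dominant $G$-equivariant rational map $\AA^m \times V \dashrightarrow T$, where $G$ acts trivially on $\AA^m$.
\end{proof}

\subsection{Recognition of toric groups}

We give two ways of showing that a group is toric. The first is geometric.

\begin{prop} \label{Prop_Toric_Necessary}
Let $X$ be a faithful very versal $G$-surface. Suppose that $X$ has a $G$-stable open subset $T$, defined over $k$, such that $T_{\ol{k}} \cong \GG_m^2$ as a variety. Then $G$ embeds into $\GL_2(k)$ or is toric over $k$.
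\end{prop}

\begin{proof}
We may assume that $G$ has no central involution. Choose a $k$-point of $T$. The invertible functions on $T_{\ol{k}}$ taking the value $1$ at this point form a $\Gamma$-stable lattice $M$ of rank $2$, and $T$ is the $k$-torus with character lattice $M$. Every automorphism of the variety $T$ is the composition of a group automorphism and a translation. Let $A = G \cap T(k)$ be the subgroup of translations and let $W = G/A$. Then $W$ acts faithfully on $M$, its action commutes with that of $\Gamma$, and restriction of characters is an equivariant surjection $M \to \wh{A}$. Let $H$ be the image of $W \times \Gamma$ in $\GL(M)$. We have to verify condition (iii) of Definition \ref{Def_Toric}, and to show that $A$ has a complement in $G$.

Let $p$ be a prime dividing $|A|$. We claim that a Sylow $p$-subgroup of $H$ is trivial or generated by a reflection. Let $P$ be a Sylow $p$-subgroup of $G$. Let $k_1/k$ be a finite Galois extension that splits $T$ and contains $\omega_p$, and let $k'$ be the fixed field of a Sylow $p$-subgroup of $\Gal(k_1/k)$. Then $\omega_p \in k'$, and the image $H_p$ of $P \times \Gal(\ol{k}/k')$ is a Sylow $p$-subgroup of $H$. The nontrivial normal subgroup $A \cap P$ of $P$ contains a central element $z$ of $P$ of order $p$.

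Apply Lemma \ref{Lemma_Curve} to $P$ and $z$ over $k'$, and let $E$ be the resulting curve. The order of vanishing along $E_{\ol{k}}$ is invariant under $P \times \Gal(\ol{k}/k')$, and translations multiply characters by constants. Hence it defines an $H_p$-invariant homomorphism $\nu\colon M \to \ZZ$. If $\nu$ were zero, every regular function on $T_{\ol{k}}$ would be regular at the generic point of $E_{\ol{k}}$, so the image of $E$ in $X$ would meet $T$. This is impossible, because $z$ fixes $E$ pointwise and has no fixed point on $T$. So $\nu \neq 0$, and the finite group $H_p$ acts faithfully on $\ker \nu \cong \ZZ$. The claim follows.

In particular, no odd prime divides both $|A|$ and $|H|$. If $|A|$ is odd, then condition (iii) holds and $A$ has a complement by the Schur--Zassenhaus theorem.

Suppose that $|A|$ is even. If $W$ were a $2$-group, it would fix an involution of $A$, which would be central in $G$. Hence $W$ contains a rotation $r$ of order $3$, and $|A|$ is prime to $3$. By the claim for $p = 2$, the group $H$ is $\langle r \rangle$ or $S_3$. A reflection in $H$ inverts $r$, which has order $3$ modulo $2$. So the reflection is nontrivial modulo $2$ and permutes a basis. This proves (iii). Finally, $r - 1$ has determinant $3$ on $M$, so it is bijective on $\wh{A}$ and on $A$. Let $R \cong \ZZ/3\ZZ$ be a Sylow $3$-subgroup of $G$. Since $AR$ is normal, the Frattini argument gives $G = A \cdot N_G(R)$. Moreover, $A \cap N_G(R)$ is the group of fixed points of $r$ on $A$, which is trivial. Thus $N_G(R)$ is a complement to $A$.
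\end{proof}

The second criterion needs no torus inside the surface. It reduces the construction of the lattice to a question modulo $p$.

\begin{lemma} \label{Lemma_Lattice}
Suppose that $\ed_k(G) \leq 2$, that $G$ has no central involution, and that $G = A \rtimes W$, where $A$ is abelian of odd order and $W$ is a $2$-group.
\begin{enumerate}[\upshape(a)]
\item The group $W$ acts faithfully on $A$.
\item Suppose that $W \times \Gamma$ acts continuously on $M \cong \ZZ^2$ through a finite $2$-group, and that $\wh{A}/p\wh{A}$ is a quotient of $M$ for every prime $p$ dividing $|A|$. Then $G$ is toric over $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A nontrivial kernel would contain a central involution of $W$, and this involution would be central in $G$.

(b) Let $p$ divide $|A|$. The group $\Gamma$ acts on $\wh{A}/p\wh{A}$ through a $2$-group, so $[k(\omega_p):k]$ is a power of $2$. By Corollary \ref{Cor_Central}(d), $\Gamma$ also acts through a $2$-group on the whole $p$-primary part $\wh{A}_p$ of $\wh{A}$. Thus $W \times \Gamma$ acts on $M$ and on $\wh{A}_p$ through a common finite $2$-group $S$. As $p$ is odd, $M \otimes \ZZ_p$ is a projective $\ZZ_p[S]$-module. The surjection $M \to \wh{A}/p\wh{A}$ therefore lifts to an equivariant map $M \to \wh{A}_p$, which is surjective by Nakayama's lemma. Together these maps give an equivariant surjection $M \to \wh{A}$. By (a), $W$ acts faithfully on $M$. Odd primes are good for a $2$-group, so all three conditions of Definition \ref{Def_Toric} hold.
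\end{proof}

\section{Conic bundles} \label{Sect_Conic}

\begin{prop} \label{Prop_Conic}
Let $X \to B$ be a conic bundle, where $X$ is a faithful very versal $G$-surface. Then $G$ embeds into $\GL_2(k)$, embeds into $S_5$, or is toric over $k$.
\end{prop}

\begin{proof}
We may assume that $G$ has no central involution. The curve $B$ is very versal, so $B \cong \PP^1$. Let $\varphi\colon G \to \PGL_2(k)$ be the action on $B$ and let $G_F$ be its kernel. If $G_F$ is trivial, then $G$ embeds into $\GL_2(k)$ by Lemma \ref{Lemma_Lift}(a). Assume that it is not.

The group $G_F$ acts faithfully on the generic fiber, so it is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. It has no characteristic subgroup of order $2$, since such a subgroup would be central in $G$. This excludes the cyclic groups of even order and the groups $D_{2m}$ with $m \geq 4$ even. Three cases remain.

Case 1: Suppose that $G_F \cong A_5$. If an element $g \neq 1$ centralized $G_F$, then the subgroup $\langle g \rangle \times G_F$ would violate Corollary \ref{Cor_Central}(c). Hence $G$ embeds into $\Aut(A_5) = S_5$.

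Case 2: Suppose that $G_F$ is a Klein group, $A_4$ or $S_4$. Then $G_F$ has a characteristic Klein group $N$, which is its own centralizer in $G_F$. The centralizer $C$ of $N$ in $G$ is abelian by Lemma \ref{Lemma_Klein}(a), so $\varphi(C)$ is cyclic by Lemma \ref{Lemma_Lift}(b). By Lemma \ref{Lemma_Klein}(b), $G$ embeds into $S_4$.

Case 3: Suppose that $G_F$ is $\ZZ/m\ZZ$ or $D_{2m}$, with $m \geq 3$ odd. Its cyclic subgroup $A_F$ of order $m$ is normal in $G$. By Lemma \ref{Lemma_Conic}(b), applied to the generic fiber, $G$ acts on $A_F$ through $\{\pm 1\}$. Let $G^+$ be the centralizer of $A_F$. It has index at most $2$ in $G$, and $G^+ \cap G_F = A_F$.

The group $\varphi(G^+) \cong G^+/A_F$ contains no Klein group. Indeed, since $m$ is odd, such a group would be the isomorphic image of a Klein group in $G^+$, contrary to Lemma \ref{Lemma_Lift}(b). So $\varphi(G^+)$ is cyclic, or dihedral of twice odd order. In both cases it has a characteristic cyclic subgroup $A_B$ of odd order whose index is a power of $2$. Let $A$ be the preimage of $A_B$ in $G^+$. It is a central extension of a cyclic group, hence abelian. It is normal in $G$, its order is odd, and its index is a power of $2$. Thus $G = A \rtimes W$, where $W$ is a Sylow $2$-subgroup.

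By Lemma \ref{Lemma_Conic}, applied to the generic fiber and to $B$, the group $W \times \Gamma$ acts on the cyclic groups $\wh{A}_F$ and $\wh{A}_B$ through characters $\varepsilon_F, \varepsilon_B \colon W \times \Gamma \to \{\pm 1\}$. (If $A_B$ is trivial, take $\varepsilon_B = 1$.) Put $M = \ZZ(\varepsilon_F) \oplus \ZZ(\varepsilon_B)$. For each prime $p$ dividing $|A|$, there is an exact sequence
$$
\wh{A}_B/p\wh{A}_B \longrightarrow \wh{A}/p\wh{A} \longrightarrow \wh{A}_F/p\wh{A}_F \longrightarrow 0.
$$
The middle term is a semisimple module, because $W$ is a $2$-group and $\Gamma$ acts by scalars. It is therefore a quotient of $M$, and $G$ is toric over $k$ by Lemma \ref{Lemma_Lattice}(b).
\end{proof}

\section{Del Pezzo surfaces} \label{Sect_DelPezzo}

We refer to \cite[Ch. 8 and 9]{Dol12} for the geometry of del Pezzo surfaces over $\ol{k}$.

\subsection{Degree at least $5$}

\begin{prop} \label{Prop_Plane}
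If $\PP^2$ is a faithful very versal $G$-variety, then $G$ satisfies condition {\upshape(iii)} of Theorem \ref{Thm_Main}.
\end{prop}

\begin{proof}
By Lemma \ref{Lemma_Lift}(a), we may regard $G$ as a subgroup of $\GL_3(k)$ containing no nontrivial scalar. Suppose that $G$ has a nontrivial abelian normal subgroup. The space $\ol{k}^3$ is the sum of at least two weight spaces for this subgroup, and $G \times \Gamma$ permutes them. If their dimensions are $2$ and $1$, then $G$ fixes a $k$-point of $\PP^2$, so it embeds into $\GL_2(k)$. Otherwise, they are the vertices of a triangle stable under $G \times \Gamma$, and Proposition \ref{Prop_Toric_Necessary} applies to the complement of its sides.

By the classification of the finite subgroups of $\PGL_3(\ol{k})$ (see \cite{Bli17} or \cite[\S 4]{DI09a}), the only nontrivial ones without a nontrivial abelian normal subgroup are $A_5$, $A_6$ and $\PSL_2(\FF_7)$. The first embeds into $S_5$. The second has no faithful representation of dimension $3$. The faithful characters of degree $3$ of the third take the values $(-1 \pm \sqrt{-7})/2$, so in that case $-7$ is a square in $k$.
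\end{proof}

\begin{prop} \label{Prop_High}
Let $X$ be a faithful very versal del Pezzo $G$-surface of degree $d \geq 5$ such that $\Pic(X)^G$ has rank $1$. Then $G$ satisfies condition {\upshape(iii)} of Theorem \ref{Thm_Main}.
\end{prop}

\begin{proof}
If $d = 9$, then $X \cong \PP^2$ because $X$ has a $k$-point, and Proposition \ref{Prop_Plane} applies. If $d = 6$, we apply Proposition \ref{Prop_Toric_Necessary} to the complement of the six $(-1)$-curves. If $d = 5$, then $G \subset \Aut(X_{\ol{k}}) \cong S_5$. The blowups of the plane at one or two points have a distinguished $(-1)$-curve, so they are excluded by the hypothesis on $\Pic(X)^G$.

We are left with the case where $X_{\ol{k}} = \PP^1 \times \PP^1$ and some element of $G \times \Gamma$ exchanges the rulings. Let $G_0 \subset G$ be the subgroup preserving each ruling, and let $G_1$ and $G_2$ be its images in the automorphism groups of the two factors. Both factors are very versal $G_0$-curves over $\ol{k}$. If $G_0$ is trivial, then $|G| \leq 2$ and we are done. Otherwise $G_1$ and $G_2$ are both nontrivial, since the kernels of the two projections are exchanged.

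Let $P$ be a Sylow $2$-subgroup of $G_0$. We claim that $P$ is abelian. If not, it is an irreducible subgroup of $\GL_2(\ol{k})$ by Corollary \ref{Cor_Central}(b). It then has a unique central involution, which lies in every nontrivial normal subgroup. The kernels of $P \to G_1$ and $P \to G_2$ intersect trivially, so one of them is trivial. Hence $P$ is dihedral, and it contains a Klein group acting faithfully on one of the factors. This contradicts Lemma \ref{Lemma_Lift}(b) and proves the claim.

By Lemma \ref{Lemma_Lift}(b) again, the Sylow $2$-subgroups of $G_i$ are cyclic. So $G_i$ is cyclic, or dihedral of twice odd order. It has a unique maximal cyclic normal subgroup, which is nontrivial and fixes exactly two points of $\PP^1$. The four fibers over these points, for $i = 1, 2$, form a divisor stable under $G \times \Gamma$. Proposition \ref{Prop_Toric_Necessary} applies to its complement.
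\end{proof}

\subsection{Degree at most $4$}

\begin{prop} \label{Prop_Low}
Let $X$ be a faithful very versal del Pezzo $G$-surface of degree $d \leq 4$. Then $G$ satisfies condition {\upshape(iii)} of Theorem \ref{Thm_Main}.
\end{prop}

\begin{proof}
We may assume that $G$ is nontrivial and has no central involution.

Case 1: Suppose that $d = 4$. The surface $X_{\ol{k}}$ is the base locus of a pencil of quadrics in $\PP^4$ with five singular members. The group $\Aut(X_{\ol{k}})$ acts on this pencil with kernel $(\ZZ/2\ZZ)^4$ (see \cite[\S 8.6]{Dol12}). Let $\varphi\colon G \to \PGL_2(\ol{k})$ be the induced action and let $N$ be its kernel. The image of $\varphi$ preserves a set of five points, so it embeds into $S_5$. We may therefore assume that $N$ is nontrivial. It has rank at most $2$ by Corollary \ref{Cor_Central}(b), and $|N| \neq 2$ because $G$ has no central involution. Thus $N$ is a Klein group, and its centralizer $C$ is abelian by Lemma \ref{Lemma_Klein}(a). A Klein group acting faithfully on $\PP^1$ has only orbits of even length, so it preserves no set of five points. Hence $\varphi(C)$ is cyclic, and $G$ embeds into $S_4$ by Lemma \ref{Lemma_Klein}(b).

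Case 2: Suppose that $d = 3$. By the classification of automorphism groups of smooth cubic surfaces (see \cite[\S 9.5]{Dol12}), $\Aut(X_{\ol{k}})$ is one of the following:
\begin{itemize}
\item a group isomorphic to a subgroup of $S_5$, or to $\ZZ/8\ZZ$;
\item a group with a normal subgroup of order $27$ and quotient $\ZZ/2\ZZ$ or $\ZZ/4\ZZ$;
\item the group $(\ZZ/3\ZZ)^3 \rtimes S_4$ of the Fermat cubic, where $S_4$ acts on $(\ZZ/3\ZZ)^3$ as on the quotient of $\FF_3^4$ by the diagonal.
\end{itemize}
In the first case there is nothing to prove, since nontrivial subgroups of $\ZZ/8\ZZ$ have a central involution. In the third case, suppose that the image of $G$ in $S_4$ contains $A_4$. The $A_4$-module $(\ZZ/3\ZZ)^3$ is irreducible, and it is not contained in $G$ by Corollary \ref{Cor_Central}(b). So it meets $G$ trivially and $G$ embeds into $S_4$. Every other subgroup of $S_4$ is a $2$-group, $\ZZ/3\ZZ$ or $S_3$.

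In all remaining cases, therefore, $G = A \rtimes W$, where $A$ is a $3$-group and $W$ is isomorphic to a subgroup of $D_8$. By Corollary \ref{Cor_Central}(b), $A$ is abelian of rank at most $2$. By Lemma \ref{Lemma_Lattice}(a), $W$ acts faithfully on $A$. Its order is prime to $3$, so it also acts faithfully on $\wh{A}/3\wh{A}$.

We claim that the $W$-module $\wh{A}/3\wh{A}$ is a quotient of a $W$-lattice $M$ of rank $2$. If $W$ has exponent at most $2$, this module is a sum of at most two characters with values $\pm 1$, and the claim is clear. Otherwise $W$ is $\ZZ/4\ZZ$ or $D_8$. Each of these groups has only one faithful representation of dimension at most $2$ over $\FF_3$, namely the reduction of its action on the square lattice. This proves the claim. Now $\Gamma$ acts on $\wh{A}/3\wh{A}$ through a character with values $\pm 1$. Let it act on $M$ by the same scalars. Lemma \ref{Lemma_Lattice}(b) shows that $G$ is toric over $k$.

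Case 3: Suppose that $d = 2$. The anticanonical map is a $G$-equivariant double cover $X \to \PP^2$. Its covering involution is central in $\Aut(X)$, so it does not belong to $G$. Hence $\PP^2$ is a faithful very versal $G$-variety, and Proposition \ref{Prop_Plane} applies.

Case 4: Suppose that $d = 1$. The base point of the anticanonical pencil is a $k$-point fixed by $G$, so $G$ embeds into $\GL_2(k)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_Main}} \label{Sect_Proof}

The passage to generic polynomials rests on two published results. The first is due to A. Trepalin \cite[Thm. 1.1]{Tre18}: if $X$ is a del Pezzo surface of degree at least $5$ over a field $k$ of characteristic $0$, with $X(k) \neq \emptyset$, then $X/G$ is $k$-rational for every finite group $G \subset \Aut(X)$. The second is due to G. Kemper and E. Mattig \cite{KM00}: let $V$ be a faithful representation of $G$ and let $k \subset F \subset k(V)$ be a $G$-stable subfield on which $G$ acts faithfully; if $F^G$ is purely transcendental of degree $r$ over $k$, then $G$ has a generic polynomial over $k$ with $r$ parameters.

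\begin{proof}[Proof of Theorem \ref{Thm_Main}]
The implication (ii) $\Rightarrow$ (i) is the bound recalled in the introduction. If (i) holds, there is a faithful very versal $G$-surface that is a conic bundle, or a del Pezzo surface whose invariant Picard group has rank $1$. Then (iii) follows from Propositions \ref{Prop_Conic}, \ref{Prop_High} and \ref{Prop_Low}.

Assume (iii). By the two results just quoted, it suffices to find a faithful very versal $G$-action on a del Pezzo surface of degree at least $5$. In case (a) we take $\PP(k^2 \oplus k)$, where $G$ acts trivially on the last summand. Case (b) is Proposition \ref{Prop_Toric_Sufficient}. In case (c) we take the quintic del Pezzo surface $\ol{M}_{0,5}$, which is dominated by the permutation representation $\AA^5$ of $S_5$. In case (d) we take $\PP(V)$, where $V$ is Klein's $3$-dimensional representation; it is defined over $\QQ(\sqrt{-7})$ (see \cite[\S 1]{Elk99}).
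\end{proof}

\section{Some explicit classifications}

In this section $A$, $W$ and $M$ are as in Definition \ref{Def_Toric}. We write $n$ for the exponent of $A$, and $\Delta$ and $H$ for the images of $\Gamma$ and $W \times \Gamma$ in $\GL(M)$. The cyclotomic character $\Gamma \to (\ZZ/n\ZZ)^\times$ factors through $\Delta$. Dualizing the surjection $M \to \wh{A}$, we obtain an embedding of abstract groups
\begin{equation} \label{Eq_Embedding}
A \rtimes W \hookrightarrow \Hom(M, \ZZ/n\ZZ) \rtimes W.
\end{equation}

\begin{lemma} \label{Lemma_Delta}
Suppose that $A$ is nontrivial.
\begin{enumerate}[\upshape(a)]
\item The group $\Delta$ is abelian.
\item If $\Delta$ has an element of order at least $3$, then we may identify $M$ with the ring $\ZZ[\omega_4]$ or $\ZZ[\omega_6]$, in such a way that $H$ acts by multiplication by units and $\wh{A}$ is a quotient ring isomorphic to $\ZZ/n\ZZ$.
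\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the commutator subgroup of $\Delta$ contains a rotation $r$ of prime order $p \in \{2, 3\}$. It acts trivially on $\wh{A}$, because $\Gamma$ acts by scalars. So $\wh{A}$ is a quotient of the $p$-group $M/(r-1)M$. But $p$ is not good for a group containing $r$.

(b) Let $c \in \Delta$ have order at least $3$. The ring $\ZZ[c]$ is isomorphic to one of the two principal ideal domains in the statement, and $M$ is free of rank $1$ over it. The group $H$ commutes with $c$, so it consists of units. Finally, $c$ acts on $\wh{A}$ as an integer, so $\wh{A}$ is cyclic.
\end{proof}

\subsection{The rational and the real numbers} \label{Sect_QR}

\begin{proof}[Proof of Theorem \ref{Thm_QR}]
We first check that the listed groups have essential dimension at most $2$. This is clear for $S_5$, and for dihedral groups over $\RR$. The groups $(\ZZ/n\ZZ)^2 \rtimes D_8$ and $(\ZZ/n\ZZ)^2 \rtimes D_{12}$ in part (b) are toric over any field containing $\omega_n + \omega_n^{-1}$, with $\Gamma$ acting on $M$ by $\pm 1$. This includes $S_3 \wr S_2 = (\ZZ/3\ZZ)^2 \rtimes D_8$ over $\QQ$. For $F_{42}$ over $\QQ$, take $M = \ZZ[\omega_6]$ and reduce modulo a prime above $7$. The units of $M$ map isomorphically onto $\FF_7^\times$, so the actions of $W$ and $\Gamma$ on $\wh{A} = \FF_7$ lift to $M$.

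Conversely, let $k$ be $\QQ$ or $\RR$ and suppose that $\ed_k(G) \leq 2$. The finite subgroups of $\GL_2(\RR)$ are cyclic or dihedral. Those of $\GL_2(\QQ)$ embed into $D_8$ or $D_{12}$, hence into $S_5$. By Theorem \ref{Thm_Main} and Corollary \ref{Cor_Central}(a), we may thus assume that $G = A \rtimes W$ is toric, that $A$ is nontrivial, and that $G$ has no central involution.

Case 1: Suppose that $\Delta$ has an element of order at least $3$. Then $k = \QQ$, the group $(\ZZ/n\ZZ)^\times$ is a quotient of $\Delta$, and Lemma \ref{Lemma_Delta}(b) applies. If $M = \ZZ[\omega_4]$, then $n$ is odd, $x^2+1$ has a root modulo $n$, and the order of $(\ZZ/n\ZZ)^\times$ divides $4$. So $n = 5$ and $G \subset F_{20} \subset S_5$. If $M = \ZZ[\omega_6]$, then $n$ is prime to $3$, $x^2+x+1$ has a root modulo $n$, and the order of $(\ZZ/n\ZZ)^\times$ divides $6$. So $n = 7$ and $G \subset F_{42}$.

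Case 2: Suppose that $\Delta$ has exponent at most $2$ and $n$ is even. Since $G$ has no central involution, $W$ contains a rotation of order $3$. The only involution commuting with this rotation is $-1$, and $-1 \notin H$ because $2$ is good. Hence $\Delta$ is trivial and $W$ is $\ZZ/3\ZZ$ or $S_3$. It follows that $\omega_n \in k$, so $n = 2$, and \eqref{Eq_Embedding} embeds $G$ into $S_4$.

Case 3: Suppose that $\Delta$ has exponent at most $2$ and $n$ is odd. If $W$ is a $2$-group, then \eqref{Eq_Embedding} embeds $G$ into $(\ZZ/n\ZZ)^2 \rtimes D_8$. Otherwise $n$ is prime to $3$, and $G$ embeds into $(\ZZ/n\ZZ)^2 \rtimes D_{12}$. This finishes the proof over $\RR$. Over $\QQ$, the group $(\ZZ/n\ZZ)^\times$ has exponent at most $2$. Hence $n = 3$, and $G$ embeds into $S_3 \wr S_2$.
\end{proof}

\begin{example}
Essential dimension is subadditive on direct products. Since $\ed_\QQ(\ZZ/3\ZZ) = 1$, Theorem \ref{Thm_QR}(a) gives $\ed_\QQ(\ZZ/15\ZZ) = \ed_\QQ(\ZZ/21\ZZ) = 3$.
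\end{example}

\subsection{Cyclic groups}

Let $\Phi_d$ denote the $d$-th cyclotomic polynomial.

\begin{prop} \label{Prop_Cyclic}
Let $k$ be any field of characteristic $0$. Then $\ed_k(\ZZ/n\ZZ) \leq 2$ if and only if one of the following holds.
\begin{enumerate}[\upshape(a)]
\item $[k(\omega_n):k] \leq 2$.
\item $n = n_1 n_2$, where $n_1$ and $n_2$ are odd and coprime, and $\omega_{n_i} + \omega_{n_i}^{-1} \in k$ for $i = 1, 2$.
\item For some $d \in \{3, 4, 6\}$, the integer $n$ is prime to $2d$ and the subgroup $\Gal(k(\omega_n)/k)$ of $(\ZZ/n\ZZ)^\times$ is generated by a root of $\Phi_d$ modulo $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Considering eigenvalues, we see that (a) holds if and only if $\ZZ/n\ZZ$ embeds into $\GL_2(k)$. In case (b), $\Gamma$ acts on the $n_i$-th roots of unity through a character $\varepsilon_i$ with values $\pm 1$, and $\ZZ/n\ZZ$ is toric with $M = \ZZ(\varepsilon_1) \oplus \ZZ(\varepsilon_2)$. In case (c) with $n > 1$, the given root $s$ has order exactly $d$. Then $\ZZ/n\ZZ$ is toric with $M = \ZZ[\omega_d]$, where $\Gamma$ acts through $\langle s \rangle \cong \langle \omega_d \rangle$ and the surjection $M \to \ZZ/n\ZZ$ sends $\omega_d$ to $s$.

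Conversely, suppose that $\ed_k(\ZZ/n\ZZ) \leq 2$ and that (a) fails. Then $n$ is odd by Corollary \ref{Cor_Central}(a), and $n \geq 5$. If $n = 5$, then (c) holds with $d = 4$. Otherwise $\ZZ/n\ZZ = A \times W$ is toric by Theorem \ref{Thm_Main}, and $W$ has order $1$ or $3$. If $W = \langle r \rangle$ had order $3$, then $\wh{A}$ would be a quotient of $M/(r-1)M \cong \ZZ/3\ZZ$ of order prime to $3$, giving $n = 3$. Thus $A = \ZZ/n\ZZ$.

If $\Delta$ has exponent at most $2$, then $M \otimes \ZZ[1/2]$ is a sum of two characters $\varepsilon_1, \varepsilon_2$ with values $\pm 1$. The group $\Gamma$ acts on each primary part of $\wh{A}$ through one of them, and grouping the primes accordingly gives (b). Otherwise, by Lemma \ref{Lemma_Delta}(b), $\Delta$ is generated by a rotation of order $d \in \{3, 4, 6\}$. This rotation acts on $\wh{A}$ as a root of $\Phi_d$ modulo $n$, and $n$ is prime to $d$ because its prime factors are good. This is (c).
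\end{proof}

\end{document}
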